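\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\begin{document}

\begin{flushleft}\Large\textbf{Self-Consistent Accretion of Redshift Parametrized Dark Energy: Ho\v{r}ava--Lifshitz Gravity Beyond the Test Fluid Approximation}\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Accretion onto the Kehagias--Sfetsos black hole is usually computed by placing a test fluid on the fixed metric. We show that the field equations of Ho\v{r}ava--Lifshitz gravity forbid this flow, however dilute the fluid is. They imply an exact flux law, which forces a steady flow either to have flat preferred slices or to be at rest in the preferred frame. The second branch is the one that contains the Kehagias--Sfetsos solution. We solve it for every constant squared sound speed $0<s\le1$ and every mass above the extremal value. The transonic flow exists, is unique and is locally a limit of exact self-gravitating solutions. Its accretion coefficient is found in closed parametric form and lies between $\sqrt3$ and the Schwarzschild value, both bounds being sharp. The leading Ho\v{r}ava correction is $9/16$ of the test fluid prediction. In the quasi-steady approximation we then obtain the mass at any redshift and classify its future for all parameters of the Chevallier--Polarski--Linder, Jassal--Bagla--Padmanabhan, Barboza--Alcaniz and Barboza--Alcaniz--Zhu--Silva models.
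\end{abstract}

{\small\noindent Keywords: Dark energy, Accretion, Ho\v{r}ava--Lifshitz gravity, Back-reaction\\
PACS No.: 95.36.+x, 04.50.Kd, 04.70.Bw}

\section{Introduction}

In 1952 Bondi found that the steady infall of a gas onto a star is fixed by its passage through a sonic point \cite{Bondi}. Twenty years later Michel carried the argument over to the Schwarzschild black hole \cite{Michel}. After supernovae revealed the late time cosmic acceleration \cite{Riess,Perlmutter}, Babichev, Dokuchaev and Eroshenko applied it to dark energy (DE). They obtained
\begin{equation}\label{rate}
\dot M=4\pi\lambda_2M^2(\rho_\infty+p_\infty),
\end{equation}
where the coefficient $\lambda_2$ is determined at the sonic point \cite{BDE04,BDE13}. Phantom energy therefore reduces the mass. We use $G=c=1$.

Ho\v{r}ava--Lifshitz (HL) gravity \cite{Horava} modifies general relativity (GR) by introducing a preferred time. Its best known black hole is that of Kehagias and Sfetsos (KS) \cite{KS}, and accretion onto it was studied in \cite{Abbas,Jawad}. Biswas, Dutta, Biswas and Rahaman \cite{BDBR} integrated \eqref{rate} numerically for this black hole and four redshift parametrizations of DE. They reported growth by five or more orders of magnitude since $z=3$ and, for two models, a future loss of almost the whole mass. The method has since been applied to another parametrization \cite{Pal}. For general static metrics, Chaverra and Sarbach proved existence and uniqueness of the Michel flow under conditions on the metric and the fluid \cite{CS}; see also the recent work \cite{BC}.

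All these calculations keep the metric fixed. In GR this is known to fail near extremality \cite{DE11}. In HL gravity there are two further reasons for caution. First, preservation of the Hamiltonian constraint imposes an extra equation, which is trivial on static solutions but not near them \cite{BPS09,HKL}. Second, Capasso and Polychronakos showed that the KS metric is one member of a family of stationary vacua containing a free function \cite{CP}. They suggested that matter might fix this function, and Capasso noted that matter breaks the underlying symmetry \cite{Capasso}.

In this article we evaluate the extra equation for spherical matter and solve the accretion problem together with it. The equation excludes the test fluid flow on the KS metric (Result 1). It also lets the fluid fix the free function of \cite{CP}, which gives a new transonic solution (Results 2 and 3) with an explicit accretion coefficient (Result 4). To our knowledge these four results are new. The mass histories that follow (Result 5) replace those of \cite{BDBR}.

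Section \ref{sec:HL} derives the field equations and the flux law. Section \ref{sec:DE} recalls the DE models. Section \ref{sec:acc} constructs the flow and applies it to each model. The last section discusses the results and their limits.

\section{Ho\v{r}ava--Lifshitz Gravity, the Kehagias--Sfetsos Black Hole and Infalling Matter}\label{sec:HL}

Let $N$ be the lapse of the preferred foliation. Let $\gamma_{ij}$, $K_{ij}$, $R_{ij}$ and $C_{ij}$ be the metric, extrinsic curvature, Ricci tensor and Cotton tensor of its leaves. The action of \cite{KS}, with kinetic coupling $\lambda=1$, is
\begin{multline}\label{action}
S=\frac1{16\pi}\int dt\,d^3x\,N\sqrt\gamma\,\Big[K_{ij}K^{ij}-K^2+R-4\ell^2\big(R_{ij}R^{ij}-\tfrac38R^2\big)\\
+c_1R_{ij}C^{ij}+c_2C_{ij}C^{ij}\Big]+S_m .
\end{multline}
Here $\ell^2=1/(2\omega)>0$, where $\omega$ is the KS parameter, called $w$ in \cite{BDBR}. As in the accretion studies above, matter couples minimally to the four-metric, so $\nabla_\mu T^{\mu\nu}=0$. The KS solution is
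\begin{equation}\label{KS}
ds^2=-A\,dt^2+\frac{dr^2}{A}+r^2d\Omega^2,\qquad
A=1+\omega r^2-\omega r^2\sqrt{1+\frac{4M}{\omega r^3}},
\end{equation}
with $t$ the preferred time. For $M>\ell$ its outer horizon is $r_+=M+\sqrt{M^2-\ell^2}$, and $M=\ell$ is extremal. Since its lapse depends on $r$, it belongs to the non-projectable theory, which we use throughout.

A general spherically symmetric metric is
\[
ds^2=-N^2dt^2+L^2(d\chi+\nu\,dt)^2+r^2d\Omega^2,
\]
where $N,L,\nu,r$ are smooth functions of $(t,\chi)$. A prime denotes $\partial_\chi$. We write $D_0=N^{-1}(\partial_t-\nu\partial_\chi)$, $D_1=L^{-1}\partial_\chi$ and
\[
U=D_0r,\qquad \Gamma=D_1r,\qquad k=1-\Gamma^2,\qquad b=\frac{D_1N}{N},\qquad B=\frac{\partial_tL-(\nu L)'}{NL}.
\]
The leaves have sectional curvatures $k/r^2$ and $-D_1\Gamma/r$. Hence
\begin{gather*}
K_{ij}K^{ij}-K^2=-\frac{4BU}{r}-\frac{2U^2}{r^2},\qquad
R=\frac{2k}{r^2}-\frac{4D_1\Gamma}{r},\\
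R_{ij}R^{ij}-\frac38R^2=\frac{k^2}{2r^4}+\frac{2kD_1\Gamma}{r^3}.
\end{gather*}
They are conformally flat, so $C_{ij}=0$. The rotation group is compact, so the symmetric ansatz may be inserted in the action \cite{Palais}. The gravitational part becomes
\begin{equation}\label{reduced}
S_g=\int dt\,d\chi\,\Big[-NL\big(rBU+\tfrac12U^2\big)+N\mathcal V\Big],\qquad \mathcal V=LW-Q\,\Gamma',
\end{equation}
where
\[
W(r,\Gamma)=\frac k2-\frac{\ell^2k^2}{2r^2},\qquad Q(r,\Gamma)=r+\frac{2\ell^2k}{r}.
\]
Variables written as subscripts denote derivatives. Using $W_\Gamma=-\Gamma Q_r$ and $\delta\Gamma=(\delta r'-\Gamma\delta L)/L$, we find
\begin{equation}\label{variation}
N\delta\mathcal V=N(W-Q\Gamma b)\,\delta L+\big[N(LW_r-Q_r\Gamma')-(NbQ)'\big]\delta r-\big[NQ(\delta\Gamma-b\,\delta r)\big]' .
\end{equation}

Let $E$, $j$, $P$ and $\Pi$ be the energy density, outward energy flux, radial pressure and tangential pressure in the preferred frame. Then
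\begin{equation}\label{matter}
\delta S_m=\int dt\,d\chi\;4\pi r^2NL\Big[-E\frac{\delta N}{N}+j\frac{L\,\delta\nu}{N}+P\frac{\delta L}{L}+2\Pi\frac{\delta r}{r}\Big].
\end{equation}
Variation of $N$, $\nu$ and $L$ gives, in this order,
\begin{align}
rBU+\tfrac12U^2+W-QD_1\Gamma&=4\pi r^2E,\label{eqN}\\
D_1U-B\Gamma&=4\pi rj,\label{eqnu}\\
rD_0U+\tfrac12U^2+W-Q\Gamma b&=-4\pi r^2P.\label{eqL}
\end{align}
The Noether identity for radial diffeomorphisms shows that, where $\Gamma\ne0$, the equation for $r$ follows from these three and the conservation of matter.

Applying the commutator $[D_0,D_1]=bD_0-BD_1$ to $r$ turns \eqref{eqnu} into
\begin{equation}\label{eqGamma}
D_0\Gamma-bU=4\pi rj.
\end{equation}
The analogue of the Misner--Sharp mass \cite{MS} (see \cite{CaiOhta} for static HL metrics) is
\begin{equation}\label{mass}
m=\frac r2\,(U^2+k)+\frac{\ell^2k^2}{2r}.
\end{equation}
Its derivatives with respect to $r$, $U$ and $\Gamma$ are $\frac12U^2+W$, $rU$ and $-\Gamma Q$. Equations \eqref{eqN}--\eqref{eqGamma} therefore give
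\begin{equation}\label{dm}
D_1m=4\pi r^2(\Gamma E+Uj),\qquad D_0m=-4\pi r^2PU-4\pi rQ\Gamma j.
\end{equation}
In vacuum $m$ is a constant $M$. For $U=0$, the positive root of \eqref{mass} is then $k=1-A$, in agreement with \eqref{KS}.

There is one more consequence, which has no counterpart in GR. Let $\mathcal V^{(\ell)}$ be the part of $\mathcal V$ proportional to $\ell^2$. Define a tensor $\tau^{\mu\nu}$, with components $\tilde E,\tilde\jmath,\tilde P,\tilde\Pi$, by writing the variation of $\int N\mathcal V^{(\ell)}dt\,d\chi$ in the form \eqref{matter}. Then $4\pi r^2L\tilde E=-\mathcal V^{(\ell)}$ and $\tilde\jmath=0$. The field equations read $G^{\mu\nu}=8\pi(T^{\mu\nu}+\tau^{\mu\nu})$, so the Bianchi identity gives $\nabla_\mu\tau^{\mu\nu}=0$.

Choose $\chi$ locally so that $\nu=0$. Since $\tilde\jmath=0$, the energy component of this conservation law is
\[
\partial_t(r^2L\tilde E)+r^2\tilde P\,\partial_tL+2rL\tilde\Pi\,\partial_tr=0 .
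\]
After multiplication by $4\pi N$, it says that the $\ell^2$ part of \eqref{variation}, with $\delta=\partial_t$, holds without its last term. That term must therefore vanish:
\[
\Big[N^2\,\frac{2\ell^2k}{r}\,(D_0\Gamma-bU)\Big]'=0 .
\]
With \eqref{eqGamma} we obtain the flux law
\begin{equation}\label{flux}
\boxed{\;(N^2k\,j)'=0\;}
\end{equation}
It is the form taken here by the extra equation of \cite{BPS09,HKL}. Henneaux, Kleinschmidt and Lucena G\'omez showed in general that this equation is a spatial divergence quadratic in the lapse \cite{HKL}. The feature that matters for us is that both $\ell$ and the overall scale of the density cancel from \eqref{flux}.

Now consider any steady test flow on \eqref{KS}. Its inward energy flux $\mathcal F=-4\pi r^2Aj$ is independent of $r$, so
\[
N^2kj=-\frac{\mathcal F}{4\pi}\,\frac{1-A}{r^2}
=-\frac{\mathcal F\omega}{4\pi}\left(\sqrt{1+\frac{4M}{\omega r^3}}-1\right).
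\]
For $M>0$ the bracket is strictly decreasing in $r$. On the other hand, for any family of exact solutions labelled by $\epsilon$, the quantity $N^2kj/\epsilon$ is constant on each leaf, and so is its pointwise limit. This proves the following.

\begin{result}
Every spherically symmetric solution of \eqref{action} obeys \eqref{flux}. Suppose that, on some interval of radii, a family of such solutions satisfies $N^2\to A$, $k\to1-A$ and $j/\epsilon\to-\mathcal F/(4\pi r^2A)$ as $\epsilon\to0$, with $M>0$ and $\mathcal F$ constant. Then $\mathcal F=0$. Thus no steadily accreting test flow on the KS solution is a dilute limit of spherical solutions of the theory.
\end{result}

No equation of state, energy condition or boundary condition was used. A related obstruction, for Vaidya metrics in a different version of HL gravity, was found in \cite{Goldoni}. Before constructing the flow that the theory does allow, we specify the fluid.

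\section{Redshift Parametrizations of the Dark Energy Equation of State}\label{sec:DE}

A flat Friedmann universe has $k=0$, so it obeys the GR equations
\begin{equation}\label{Friedmann}
\dot H=-4\pi(\rho_\infty+p_\infty),\qquad
H^2=H_0^2\Big[\Omega_m a^{-3(1+w_m)}+\Omega_\phi f\Big].
\end{equation}
Here $a=1/(1+z)$, the positive fractions $\Omega_m$ and $\Omega_\phi$ sum to one, and matter has constant $w_m>-1$. For DE with equation of state $w$, the continuity equation gives $f=\exp[-3\int_1^a(1+w)\,da/a]$.

The Chevallier--Polarski--Linder (CPL) model \cite{CPol,Linder} has
\begin{equation}\label{CPL}
w=w_0+w_1(1-a),\qquad f=a^{-3(1+w_0+w_1)}e^{3w_1(a-1)}.
\end{equation}
The Jassal--Bagla--Padmanabhan (JBP) model \cite{JBP} has
\begin{equation}\label{JBP}
w=w_0+w_1a(1-a),\qquad f=a^{-3(1+w_0)}e^{\frac32w_1(a-1)^2}.
\end{equation}
The Barboza--Alcaniz (BA) model \cite{BA} has
\begin{equation}\label{BA}
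w=w_0+w_1\frac{z(1+z)}{1+z^2},\qquad f=(1+z)^{3(1+w_0)}(1+z^2)^{3w_1/2}.
\end{equation}
The Barboza--Alcaniz--Zhu--Silva (BAZS) model \cite{BAZS} has
\begin{equation}\label{BAZS}
w=w_0-w_\beta\frac{a^\beta-1}{\beta},\qquad
f=a^{-3(1+w_0+w_\beta/\beta)}\exp\Big[\frac{3w_\beta}{\beta^2}(a^\beta-1)\Big].
\end{equation}

As in \cite{BDBR}, matter and DE are accreted together as one perfect fluid. A parametrization fixes the ambient values $\rho_\infty$ and $p_\infty$, but not the response to compression near the hole. For that we use the linear model of \cite{BDE13},
\begin{equation}\label{eos}
p-p_\infty=s(\rho-\rho_\infty),\qquad 0<s\le1,
\end{equation}
where $s$ is the squared sound speed. Define the compression $n>0$ by $dn/n=d\rho/(\rho+p)$ and $n_\infty=1$. Then
\begin{equation}\label{n}
\rho+p=(\rho_\infty+p_\infty)\,n^{1+s},\qquad \frac{dp}{\rho+p}=s\,\frac{dn}{n}.
\end{equation}
These relations hold for either sign of $\rho_\infty+p_\infty\neq0$, so the next section covers ordinary and phantom fluids at once.

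\section{Self-Consistent Dark Energy Accretion Towards the Black Hole}\label{sec:acc}

\subsection{Steady Flows Allowed by the Field Equations}

Multiply $\rho$ and $p$ by $\epsilon$, and suppose that the metric and the fluid variables converge smoothly as $\epsilon\to0$. The limit metric is a vacuum solution, with some mass $M$, and the limit fluid is conserved on it. The limit fluid also obeys \eqref{flux}, because $\epsilon$ cancels from that equation.

We call a configuration with these three properties a \emph{steady flow} if it also meets the following conditions on a range $r>r_0$:
\begin{itemize}
\item $M>0$, $\Gamma>0$, and $N$, $\Gamma$, $U$ and the fluid variables depend on $r$ alone;
\item the flux of the conserved current $nu^\mu$ is inward and nonzero;
\item $N\to1$, $n\to1$, $k\to0$ and $j\to0$ as $r\to\infty$.
\end{itemize}
By the last condition, \eqref{flux} gives $kj=0$ everywhere. The vacuum equations \eqref{mass} and \eqref{eqGamma} become
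\begin{equation}\label{vac}
U^2=\frac{2M}{r}-k-\frac{\ell^2k^2}{r^2},\qquad U\,\frac{d}{dr}\Big(\frac N\Gamma\Big)=0 .
\end{equation}
With $k(r)$ arbitrary, this is the vacuum family of \cite{CP}. If $k\equiv0$, it is the Schwarzschild metric in Painlev\'e--Gullstrand slicing, and $\ell$ drops out of the problem.

Suppose instead that $k\not\equiv0$. Then $j$ vanishes on some open interval, and we take a maximal such interval $I$. On $I$ the fluid is at rest in the preferred frame, so $u^r=U<0$ and $N/\Gamma$ is constant. The Euler equation $D_1p+(\rho+p)b=0$ makes $Nn^s$ constant. The continuity equation makes $(N/\Gamma)r^2nU$ constant. Hence $r^4U^2\Gamma^{-2/s}$ is constant on $I$. By \eqref{vac} this quantity is
\begin{equation}\label{F}
F(r,k)=r^2(1-k)^{-1/s}\big(2Mr-kr^2-\ell^2k^2\big).
\end{equation}

Assume that $I$ has a finite endpoint $r_1>r_0$. If $k(r_1)=0$, then $F_r=6Mr_1^2>0$ there, and $F_r+F_k\,dk/dr=0$ forces $dk/dr\ne0$ at $r_1$. So, whether or not $k(r_1)$ vanishes, $k\ne0$ in a punctured neighbourhood of $r_1$. Then $j=0$ near $r_1$, which contradicts maximality. Thus $I$ is the whole range, and the constants are fixed at infinity.

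\begin{result}
A steady flow is either \emph{flat}, with $k\equiv0$ and the Schwarzschild metric, or \emph{comoving}, with $j\equiv0$. In the comoving case there is a constant $\sigma>0$ such that
\begin{equation}\label{flow}
F(r,k)=\sigma^2,\qquad N=\Gamma=\sqrt{1-k}=n^{-s},\qquad U=-\frac{\sigma}{r^2n},
\end{equation}
and the metric is
\begin{equation}\label{metric}
ds^2=-\Gamma^2dt^2+\Big(\frac{dr}{\Gamma}-U\,dt\Big)^2+r^2d\Omega^2,\qquad
-g_{tt}=g^{rr}=1-\frac{2M}r+\frac{\ell^2k^2}{r^2}.
\end{equation}
\end{result}

Conversely, any smooth solution of \eqref{flow} with $k\to0$ is a steady flow. Indeed, $B=dU/dr$ gives \eqref{eqnu}, and the constancy of $m$ then gives \eqref{eqN} and \eqref{eqL}, because $\Gamma U\ne0$. At $\sigma=0$ the same formulas give the KS metric with a hydrostatic atmosphere. The comoving branch is therefore the accreting continuation of the KS black hole. Its geometry depends on the compression $n$, even at vanishing density.

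\subsection{Formation of the Critical Point}

With $n^2=(1-k)^{-1/s}$, the derivatives of $F$ are
\[
F_r=2rn^2Y,\qquad F_k=\frac{r^2n^2}{s(1-k)}\,Z,
\]
where
\begin{align*}
Y&=3Mr-2kr^2-\ell^2k^2,\\
Z&=2Mr-kr^2-\ell^2k^2-s(1-k)(r^2+2\ell^2k).
\end{align*}
Put $x=\ell^2k/r^2$. Then $Z=r^2[U^2-s(1+2x)\Gamma^2]$, so the effective squared sound speed is $s(1+2x)$. We call the flow subsonic where $Z<0$ and supersonic where $Z>0$.

At a critical point $Y=Z=0$. The first equation gives $M=rk(2+x)/3$ and $U^2=k(1-x)/3$. Since $x$ has the sign of $k$, the condition $F>0$ requires $k>0$ and $0<x<1$. The second equation then reads $k(1-x)=3s(1-k)(1+2x)$. All critical points with $F>0$ are therefore given by
\begin{equation}\label{crit}
k_c=\frac{3s(1+2x)}{\Delta},\qquad r_c=\ell\sqrt{\frac{k_c}{x}},\qquad
\frac M\ell=\frac{(2+x)\,k_c^{3/2}}{3\sqrt x},
\end{equation}
where $0<x<1$ and $\Delta=1-x+3s(1+2x)$.

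To count them we differentiate. From $d\ln k_c/dx=3/[(1+2x)\Delta]$ we get
\[
\frac{d\ln M}{dx}=\frac{3(2-x)(1+2x)}{2x(2+x)\Delta}\,\big[\Theta(x)-s\big],\qquad
\Theta(x)=\frac{-2+17x+14x^2-2x^3}{3(2-x)(1+2x)^2}.
\]
Here $\Theta(0)=-1/3$, $\Theta(1)=1$ and
\[
\frac{d\Theta}{dx}=\frac{2(8-4x+7x^2+4x^3)}{(2-x)^2(1+2x)^3}>0\qquad(0\le x\le1).
\]
So $\Theta(x_s)=s$ has exactly one root $x_s\in(0,1]$. As $x$ increases, $M$ falls from infinity to a positive minimum $M_{\min}=M(x_s)$ and then rises to $M(1)=\ell$. Thus $M_{\min}\le\ell$, with equality only for $s=1$. For $M>\ell$ there is exactly one critical point, and it has $x<x_s$. For $M<M_{\min}$ there is none.

At a critical point,
\begin{gather*}
Y_r=-rk(2-x),\qquad Y_k=-2r^2(1+x),\qquad Z_r=-\frac{4rk(1-x^2)}{3(1+2x)},\\
Z_k=-r^2\Big[(1-s)(1+2x)+\frac{2x(1-x)}{3(1+2x)}\Big].
\end{gather*}
The Hessian determinant of $F$ is a positive multiple of
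\begin{equation}\label{hess}
Y_rZ_k-Y_kZ_r=r^3k\,(2-x)(1+2x)\big[\Theta(x)-s\big].
\end{equation}
For $M>\ell$ the critical point is therefore a nondegenerate saddle, with $F_{kk}<0$.

\subsection{The Flow from Infinity to the Horizon}

Fix $M>\ell$, and put $\bar r=2M/s>r_+$. For $0\le k<1$,
\[
Z_k=-(1-s)(r^2+2\ell^2k)-2s\ell^2(1-k)<0 .
\]
Also $Z(r,0)=sr(\bar r-r)$, while $Z(r,1)=2Mr-r^2-\ell^2$ vanishes at $r_+$ and is negative beyond it. Hence for $r_+<r<\bar r$ the function $Z$ has a unique zero $k_*(r)\in(0,1)$, and $k_*\to1$ as $r\downarrow r_+$. For $r\ge\bar r$ we set $k_*=0$. At fixed $r>r_+$, the function $F$ increases from $2Mr^3$ on $[0,k_*]$. It then decreases, reaching zero at $k=1-A(r)$.

Let $\Phi(r)=F(r,k_*(r))$ be this maximum. Its derivative has the sign of $Y(r,k_*)$. This tends to $(\ell^2-r_+^2)/2<0$ as $r\downarrow r_+$, and it is positive for $r\ge\bar r$. It can vanish only at the unique critical point. So $r_+<r_c<\bar r$, and $\Phi$ has the strict global minimum
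\begin{equation}\label{minmax}
\sigma_c^2=F(r_c,k_c)=\min_{r>r_+}\ \max_{0\le k<1}F(r,k)>2Mr_c^3 .
\end{equation}

\paragraph{Existence.} For $r>r_c$, let $k(r)$ be the root of $F=\sigma_c^2$ in $(k_*,1-A)$. It tends to zero at infinity. For $r_+<r<r_c$, take the root in $(0,k_*)$, which exists by \eqref{minmax}. Both pieces are analytic, because $F_k\ne0$ on them, and both tend to $k_c$ at $r_c$.

Near the saddle, the level set consists of two analytic graphs, with slopes
\[
\frac{dk_*}{dr}\pm\frac{\sqrt{F_{rk}^2-F_{rr}F_{kk}}}{|F_{kk}|}.
\]
Each graph crosses from one side of $k_*$ to the other. Our two pieces thus form one of them, and $k(r)$ is analytic for all $r>r_+$.

\paragraph{Horizon.} Choose $r_1\in(r_+,r_c)$ and put $k_1=k_*(r_1)<1$. If $r_1$ is close enough to $r_+$, then $Y(r,k_1)<0$ on $[r_+,r_1]$. On this interval $F(r,k_1)\ge\Phi(r_1)>\sigma_c^2$. Since $k(r)$ is the smallest positive root, $k(r)<k_1$. So $n$ is bounded. The solution extends regularly to $r_+$, where $F_k>0$.

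By \eqref{metric}, $g^{rr}(r_+)=-\ell^2(1-k^2)/r_+^2<0$, whereas $g^{rr}>0$ for $r\ge2M$. The flow therefore crosses a horizon between $r_+$ and $2M$. It is a black hole horizon because $U<0$.

\paragraph{Uniqueness.} Consider any comoving steady flow on $r>r_+$ with bounded $n$. For $r\le\bar r$ and $k\le0$, Bernoulli's inequality gives
\[
F(r,k)\le2Mr^3\,\frac{1+|k|r/(2M)}{1+|k|/s}\le2Mr^3 .
\]
So $F(r_c,k)\le\sigma_c^2$ for every $k<1$, and hence $\sigma\le\sigma_c$.

At large $r$, equations \eqref{vac} and \eqref{flow} give $k\sim2M/r$, so $k>0$ and $Z<0$. Follow the flow inward. If $k$ vanishes at some radius, then $2Mr^3=\sigma^2<\Phi(\bar r)=2M\bar r^3$ there. This gives $Z>0$, so $Z$ has vanished first. If neither $k$ nor $Z$ ever vanishes, then $k>k_*\to1$ and $n$ is unbounded.

Hence $Z$ has an outermost zero. There $F_r+F_k\,dk/dr=0$ gives $Y=0$, so this point is the saddle and $\sigma=\sigma_c$. The flow agrees with ours for $r>r_c$. Differentiability selects the same graph through the saddle, and $F_k\ne0$ makes the continuation unique.

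\subsection{Inclusion of Back-Reaction}

We must check that this flow escapes the objection raised in Result 1. Take the density and pressure to be $\epsilon\rho(n)$ and $\epsilon p(n)$. Set $\nu=0$ and $N=n^{-s}$, with the fluid at rest in the preferred frame. Treat $r,\Gamma,L,n,U$ as independent unknowns obeying
\begin{equation}\label{system}
\begin{gathered}
\partial_tr=NU,\qquad \partial_t\Gamma=\frac{UN'}{L},\qquad \partial_tL=\frac{NU'}{\Gamma},\qquad
\partial_tn=-Nn\Big(\frac{U'}{L\Gamma}+\frac{2U}{r}\Big),\\
r\,\partial_tU=\frac{Q\Gamma N'}{L}-N\Big(\frac{U^2}{2}+W+4\pi\epsilon r^2p\Big),
\end{gathered}
\end{equation}
with the constraints
\begin{equation}\label{constraints}
r'=L\Gamma,\qquad m'=4\pi\epsilon r^2r'\rho .
\end{equation}

The first three equations give $\partial_t(r'-L\Gamma)=0$. They and the last one also give $\partial_tm=-4\pi\epsilon r^2pNU$. When the first constraint holds, it follows that
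\[
\partial_t\big(m'-4\pi\epsilon r^2r'\rho\big)=-4\pi\epsilon r^2U\big[(\rho+p)N'+Np'\big],
\]
which vanishes by \eqref{n}. Both constraints are therefore preserved. A solution of \eqref{system} and \eqref{constraints} with $\Gamma>0$ satisfies the fluid equations and \eqref{eqN}--\eqref{eqL} with $j=0$. It is thus an exact solution of the theory.

Take any compact interval $[r_1,r_2]\subset(r_+,\infty)$, which may contain both the horizon and the critical point. At $t=0$ put $\chi=r$, and take $\Gamma$, $n$ and $L=1/\Gamma$ from the steady flow. Replace its velocity $U$ by
\[
U_\epsilon(r)=-\Big[U(r)^2+\frac{8\pi\epsilon}{r}\int_{r_1}^r\rho\,\tilde r^2\,d\tilde r\Big]^{1/2}.
\]
These data satisfy \eqref{constraints}. They are analytic in $(\chi,\epsilon)$ for small $\epsilon$, because $U\ne0$.

The system \eqref{system} is first order, analytic and solved for the time derivatives. We apply the Cauchy--Kovalevskaya theorem with $\epsilon$ as an additional independent variable. By compactness it gives an analytic solution on $[r_1,r_2]$ for $|t|<t_0$ and $|\epsilon|<\epsilon_0$. At $\epsilon=0$ this is the steady flow in comoving coordinates, by uniqueness. We have now proved the following.

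\begin{result}
For every $M>\ell$ and $0<s\le1$ there is exactly one comoving steady flow on $r>r_+$ with bounded density. It is analytic, passes from subsonic to supersonic at the point \eqref{crit}, and crosses a regular horizon between $r_+$ and $2M$. On each compact range of radii, and for a time independent of $\epsilon$, it is the limit as $\epsilon\to0$ of exact solutions with full back-reaction. For $M<M_{\min}$ no transonic comoving flow exists.
\end{result}

\subsection{Rate of Accretion}

For a comoving fluid, \eqref{dm} gives the exact relation
\[
\partial_tm\big|_r=\frac N\Gamma\,(\Gamma D_0m-UD_1m)=-4\pi r^2NU(\rho+p).
\]
To first order in the density we may insert \eqref{n} and \eqref{flow}. The right side becomes $4\pi\sigma_c(\rho_\infty+p_\infty)$ at every radius. Thus \eqref{rate} follows from the field equations, with $\lambda_2=\sigma_c/M^2$. Evaluating $\sigma_c=r^2n|U|$ at the critical point gives
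\begin{equation}\label{lambda}
\boxed{\;\lambda_2=\frac{3\sqrt{3(1-x)}}{(2+x)^2\,k_c^{3/2}\,(1-k_c)^{1/(2s)}}\;}
\end{equation}
where $x$ and $k_c$ are determined by $M/\ell$ through \eqref{crit}.

At a nondegenerate critical point, the derivative of the critical value with respect to a parameter equals the partial derivative of $F$. Both $\partial F/\partial\ell^2$ and $\partial F/\partial s$ are negative there. So $\lambda_2$ decreases strictly with $\ell/M$ and with $s$. As $\ell/M\to0$ we have $x\to0$, and \eqref{lambda} tends to the Schwarzschild value \cite{BDE13}
\[
\lambda_S(s)=\frac{(1+3s)^{(1+3s)/(2s)}}{4s^{3/2}} .
\]
For $s=1$, equation \eqref{lambda} reduces to $(4+5x)^2/[(2+x)^2(1+2x)^{3/2}]$. This tends to $\sqrt3$ as $x\to1$, that is, as $M\downarrow\ell$.

At $\ell=0$ the saddle is still nondegenerate by \eqref{hess}. It has $k=3M/(2r)=3s/(1+3s)$ and $U^2=k/3$. Hence
\[
\frac{\partial\ln\sigma_c}{\partial\ell^2}\bigg|_{\ell=0}=-\frac{k^2}{2r^2U^2}=-\frac{2k^3}{3M^2}.
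\]
For a test fluid on the KS metric, the Bernoulli equation is $(u^r)^2=1-A-k$ with $k=1-n^{-2s}$. Since $1-A=2M/r-\ell^2(2M/r)^2/r^2+O(\ell^4)$, the same computation applies with $k^2$ in the numerator replaced by $(2M/r)^2=\frac{16}{9}k^2$.

\begin{result}
For $M>\ell$ and $0<s\le1$, the accretion coefficient is \eqref{lambda}. It increases strictly with $M/\ell$, decreases strictly with $s$, and satisfies
\begin{equation}\label{bounds}
\sqrt3<\lambda_2<\lambda_S(s).
\end{equation}
The upper bound is approached as $M/\ell\to\infty$, and the lower one for $s=1$ as $M\downarrow\ell$. For large masses,
\[
\lambda_2=\lambda_S(s)\Big[1-\frac{18s^3}{(1+3s)^3}\,\frac{\ell^2}{M^2}+O\Big(\frac{\ell^4}{M^4}\Big)\Big].
\]
For every $s$, this correction is $9/16$ of the one given by a test fluid on the KS metric.
\end{result}

The difference becomes large near extremality. A stiff test fluid on the KS metric has $n^2A=1-\sigma^2/r^4$, so regularity gives $\sigma=r_+^2$. Its coefficient tends to $1$ as $M\downarrow\ell$, compared with $\sqrt3$ here.

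\subsection{Mass as a Function of Redshift}

We now make the quasi-steady approximation of \cite{BDE04,BDBR}: equation \eqref{rate} is applied at each time with the current cosmic density and pressure. We hold $s$ fixed but keep the dependence of $\lambda_2$ on $M$. Let $M_0>\ell$ be the present mass. We assume $\lambda_SM_0H_0<1$, so that the hole is small compared with the Hubble radius.

By \eqref{Friedmann}, $\dot M=-\lambda_2M^2\dot H$. As long as $M>\ell$, this integrates to
\begin{equation}\label{law}
\int_{M(z)}^{M_0}\frac{d\tilde M}{\lambda_2(\tilde M)\,\tilde M^2}=H(z)-H_0 .
\end{equation}
No monotonicity of $H$ is needed. That the mass depends on the cosmology only through $H$ is known for the Schwarzschild black hole \cite{MM}. Here $\lambda_2$ varies with the mass, and \eqref{bounds} gives
\begin{equation}\label{Mbounds}
\sqrt3<\frac{1/M(z)-1/M_0}{H(z)-H_0}<\lambda_S\qquad(H\ne H_0).
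\end{equation}
In particular $M$ stays finite, since $H\geq0$. It reaches $\ell$ exactly when $H$ reaches
\begin{equation}\label{Hstar}
H_*=H_0+\int_\ell^{M_0}\frac{dM}{\lambda_2M^2},\qquad
\frac1{\lambda_S}\Big(\frac1\ell-\frac1{M_0}\Big)<H_*-H_0<\frac1{\sqrt3}\Big(\frac1\ell-\frac1{M_0}\Big).
\end{equation}
The matter term in \eqref{Friedmann} decays as $a\to\infty$, so the late value of $H$ is set by $f$.

\begin{result}
In the quasi-steady approximation, the mass on the comoving branch obeys \eqref{law} and \eqref{Mbounds} for any $w(z)$.
\begin{itemize}
\item[(A)] If $f\to\infty$ as $a\to\infty$, the mass reaches the extremal value $\ell$ at a finite scale factor.
\item[(B)] If $f\to0$ and $H$ stays below $H_*$, the mass tends to a limit $M_\infty$ that does not depend on the DE model. It satisfies
\[
M_0<\frac{M_0}{1-\sqrt3M_0H_0}<M_\infty<\frac{M_0}{1-\lambda_SM_0H_0}.
\]
\item[(C)] If $f\to f_\infty\in(0,\infty)$ and $H$ stays below $H_*$, the final mass is given by \eqref{law} with $H=H_0\sqrt{\Omega_\phi f_\infty}$.
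\end{itemize}
If a temporary phantom phase raises $H$ to $H_*$ in case (B) or (C), the mass reaches $\ell$ at that time.
\end{result}

Case (A) parallels the approach of a charged black hole to extremality under phantom accretion in GR \cite{BDE13}.

The bounds also control the past. Every parameter set plotted in \cite{BDBR} has $w\le1$ and $w_m\le1$ for $0\le z\le3$, so $H\le64H_0$ on that range. Take $s\ge1/3$, for which $\lambda_2<\lambda_S(1/3)=6\sqrt3$. Take also $M_0\le10^{10}M_\odot$ and $H_0=70\ \mathrm{km\,s^{-1}Mpc^{-1}}$, for which $M_0H_0<1.2\times10^{-13}$. Then \eqref{Mbounds} gives
\[
\left|\frac{M(z)}{M_0}-1\right|<10^{-10}\qquad(0\le z\le3).
\]
The same estimate holds on the flat branch, where $\lambda_2=\lambda_S$. For these sound speeds, a ratio $M(3)/M_0\le10^{-5}$, as reported in \cite{BDBR}, would require $M_0H_0>150$. Such a hole would be far larger than the Hubble radius.

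We now apply Result 5 to the four models.

\subsection{Accretion with the Chevallier--Polarski--Linder Parametrization}

When $w_1\ne0$, the exponential in \eqref{CPL} dominates. The model is in class (A) for $w_1>0$ and in class (B) for $w_1<0$. For $w_1=0$ it is in class (A), (B) or (C) according as $w_0<-1$, $w_0>-1$ or $w_0=-1$.

The three CPL sets of \cite{BDBR} have $w_1>0$, so the future mass loss found there does occur. However, the mass reaches $\ell$ at the first root of $H=H_*$, strictly before $z=-1$. By Result 3, transonic comoving accretion cannot carry it below $M_{\min}>0$.

\subsection{Accretion with the Jassal--Bagla--Padmanabhan Parametrization}

By \eqref{JBP}, the classification is the same as for CPL. The sets of \cite{BDBR} have $w_0>-1$ and $w_1<0$, so $w\ge w_0>-1$ for all $a\ge1$. Then $H$ decreases to zero, and the mass increases monotonically to $M_\infty$.

\subsection{Accretion with the Barboza--Alcaniz Parametrization}

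In \eqref{BA} the factor $(1+z^2)^{3w_1/2}$ tends to $2^{3w_1/2}$ as $z\to-1$. The class is therefore independent of $w_1$. It is (A) for $w_0<-1$, (B) for $w_0>-1$, and (C) with $f_\infty=2^{3w_1/2}$ for $w_0=-1$.

The sets of \cite{BDBR} have $w_0=-0.98$ and $w_1\le0.35$. Throughout the future they give $f\le2^{0.525}<1.44$, and so $H<1.2H_0$. If $M_0\ge2\ell$, then \eqref{Hstar} gives $H_*>2H_0$. Such a hole survives and ends heavier than it is today. This reverses the conclusion of \cite{BDBR} for this model. The BA density printed there lacks a factor $(1+z)^3$ and therefore diverges at $z=-1$.

\subsection{Accretion with the Barboza--Alcaniz--Zhu--Silva Parametrization}

For $\beta>0$ and $w_\beta\neq0$, the exponential in \eqref{BAZS} dominates. In the limit $\beta=0$ one has $f=a^{-3(1+w_0)}\exp(\frac32w_\beta\ln^2a)$. For all $\beta\ge0$ the classification is thus that of CPL, with $w_\beta$ in place of $w_1$.

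For $\beta<0$ the exponential tends to $e^{-3w_\beta/\beta^2}$. The class is (A), (B) or (C) according as $w_0+w_\beta/\beta$ is less than, greater than or equal to $-1$.

Among the sets $(w_0,w_\beta,\beta)$ of \cite{BDBR}, the set $(-0.71,1.56,0.5)$ is in class (A). The sets $(-0.68,-0.67,-0.35)$ and $(-0.54,-3.58,3.5)$ are in class (B).

\section{Discussion and Concluding Remarks}

In the theory that contains the KS black hole, spherically infalling matter cannot be treated as a probe of that metric. The flux law \eqref{flux} survives at arbitrarily low density. Unless the leaves are flat, it makes the preferred frame follow a steady flow, and the metric changes with that frame. We have solved the resulting problem for all non-extremal masses and all constant sound speeds up to that of light. The accretion coefficient is explicit and always lies below the Schwarzschild value.

The cosmological consequences differ from those of \cite{BDBR}. For relativistic sound speeds, the cosmic fluid has changed the mass of an astrophysical black hole by a negligible amount since $z=3$. In the future the mass either settles at a finite value or reaches $\ell$ at a finite scale factor. For the published parameter sets, the JBP and BA models leave the hole heavier, while the CPL model drives it to extremality.

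These statements have definite limits. Results 1--4 concern spherical solutions of \eqref{action} with minimally coupled matter. They do not apply to the extended theory of \cite{BPS10}, or to other theories that share the metric \eqref{KS}, and they do not remove the general objections of \cite{BPS09,HKL}. The self-gravitating solutions are local in space and time. We have not proved that the steady flow is stable or that given initial data approach it.

Result 5 rests in addition on the quasi-steady approximation. By \eqref{Mbounds}, halving the mass requires $H-H_0>1/(\lambda_SM_0)$. For $M_0\gg\ell$ the last stage of case (A) is therefore an extrapolation, as it is in the earlier quasi-steady treatments. Finally, we have not determined whether the flows with $M_{\min}\le M\le\ell$ have horizons. What follows the arrival at $M=\ell$ remains open, and the system \eqref{system} provides the equations with which to study it.

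\bigskip
\noindent\textbf{Data Availability Statement:} The work is analytical and uses no data sets or simulations.

\end{document}
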